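\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cit}[theorem]{Citation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[A short computation of $\Sigma^m(F_n)$]{A short computation of the $\Sigma$-invariants of generalized Thompson groups and Stein groups}
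\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zaremsky's theorem that $\Sigma^m(F_{n,\infty})=\Sigma^2(F_{n,\infty})$ for all $m,n\ge2$, including the explicit description of this set. The characters previously handled by Morse theory on a cube complex are dealt with in a few lines, by writing $F_{n,\infty}$ as an ascending HNN-extension of a group on whose center the character is non-zero.

The same idea computes the higher $\Sigma$-invariants of the Stein groups $F_S^r$, confirming a conjecture of Spahn and Zaremsky.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Recall that \emph{type $\F_m$} means admitting a classifying space with finitely many cells in dimensions up to $m$, and \emph{type $\F_\infty$} means type $\F_m$ for all $m$. To a group $G$ of type $\F_\infty$, the theory of Bieri, Neumann, Strebel and Renz \cite{bieri87,bieri88} attaches a descending sequence of subsets $\Sigma^m(G)$ of its character sphere $S(G)$. These sets determine the finiteness properties of all the normal subgroups with abelian quotient. They are known completely for rather few groups.

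One family for which they are known is that of the generalized Thompson groups
\[
F_n=F_{n,\infty}=\gen{x_0,x_1,\dots\mid x_i^{-1}x_jx_i=x_{j+n-1}\text{ for } i<j}\qquad(n\ge2)\text{.}
\]
Brown proved that these are of type $\F_\infty$ \cite{brown87}. They act on $[0,1]$ by piecewise linear homeomorphisms, and the logarithms of the slopes at the two endpoints give characters $\chi_0$ and $\chi_1$. Bieri, Geoghegan and Kochloukova found all the $\Sigma^m(F_2)$ using ascending HNN-extensions \cite{bieri10}, and Kochloukova found $\Sigma^2(F_n)$ for all $n$ \cite{kochloukova12}. The general case is due to Zaremsky \cite{zaremsky17}, and our purpose is to give a simpler proof of it.

\begin{thmA}
Let $n,m\ge2$ and let $\chi$ be a non-zero character of $F_n$. Then $[\chi]\notin\Sigma^m(F_n)$ if and only if $\chi=a\chi_0+b\chi_1$ for some $a,b\ge0$. In particular $\Sigma^m(F_n)=\Sigma^2(F_n)$.
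\end{thmA}

The difficulty lies with the characters outside the plane spanned by $\chi_0$ and $\chi_1$, which exist once $n\ge3$. In \cite{zaremsky17}, following \cite{witzel15}, these are turned into Morse functions on the Stein--Farley cube complex. The ascending links are then modeled on matching complexes and shown to be highly connected.

We avoid all of this by changing the base of the usual HNN-decomposition of $F_n$. Write $F_n(k)\defeq\gen{x_k,x_{k+1},\dots}$. The usual base is $F_n(1)$, but any group between $F_n(n)$ and $F_n(1)$ serves equally well. If $\chi$ is outside the plane then it is non-zero on some $z=x_ix_{i+1}^{-1}$ with $1\le i\le n-2$, and we take the base to be
\[
\gen{z}\times F_n(n)\text{.}
\]
Since $z$ is central, $[\chi]$ lies in $\Sigma^\infty$ of this base, and hence in $\Sigma^\infty(F_n)$.

This choice of base is the new ingredient. The last step is a general theorem of Meinert, already used in \cite{bieri10,zaremsky17} for the easy cases. The principle that a central element forces membership in $\Sigma^\infty$ is well known \cite{meier01}; it was applied to cell stabilizers for the braided Thompson group in \cite{zaremsky18}. For the characters $a\chi_0+b\chi_1$ with $a,b\ge0$, the proof in \cite{zaremsky17} quotes \cite{kochloukova12}, and we supply a direct argument instead. So beyond the definitions, the only results we quote for Theorem~A are Meinert's theorem and Brown's basic facts about $F_n$.

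\medskip

The method does not require knowing the abelianization, which was an obstacle to treating the Stein groups $F_S^r$ in general. Write $\lambda$ and $\rho$ for their logarithmic endpoint slopes. The following was conjectured by Spahn and Zaremsky, who proved it for $S=\{2,3\}$ and noted that their proof covers $S=\{2,n\}$ \cite[Section~4.1]{spahn21}.

\begin{thmB}
Let $m\ge2$ and let $\chi$ be a non-zero character of a Stein group $F_S^r$. Then $[\chi]\notin\Sigma^m(F_S^r)$ if and only if $\chi=a\lambda+b\rho$ for some $a,b\ge0$.
\end{thmB}

Section~\ref{sec:prelims} recalls the invariants and the two general tools, and Section~\ref{sec:groups} introduces $F_n$ and its HNN-decompositions. Theorem~A is proved in Section~\ref{sec:proof}. Section~\ref{sec:stein}, on which nothing else depends, proves Theorem~B.


\section{Topological setup}\label{sec:prelims}

Let $G$ be a group of type $\F_\infty$. Homomorphisms $\chi\colon G\to\R$ are called \emph{characters}, and $S(G)$ is the set of classes $[\chi]$ of non-zero characters under positive scaling. For each $m\ge1$ there is an $(m-1)$-connected CW-complex $Y$ with a free, cocompact, cellular $G$-action. Each character $\chi$, zero or not, has a \emph{height function} on $Y$, that is, a continuous $h\colon Y\to\R$ with $h(gy)=\chi(g)+h(y)$.

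\begin{definition}[$\Sigma$-invariants]\label{def:bnsr}
Let $\chi\ne0$ and put $Y_t\defeq h^{-1}([t,\infty))$. Then $[\chi]\in\Sigma^m(G)$ if for every $t$ there is $s\le t$ such that all spheres of dimension less than $m$ in $Y_t$ are nullhomotopic in $Y_s$. The intersection of the descending sequence of sets $\Sigma^m(G)$ is $\Sigma^\infty(G)$.
\end{definition}

The choices of $Y$ and $h$ do not matter \cite[Definition~8.1]{bux04}. Since $h$ varies by a bounded amount on each cell, one may also take $Y_t$ to be the union of the closed cells whose vertices all have height at least $t$. As $gY_t=Y_{t+\chi(g)}$, translating a single pair $Y_t\subseteq Y_s$ upward gives:

\begin{observation}\label{obs:high}
If $[\chi]\in\Sigma^m(G)$ then for every $s$ there is $t\ge s$ such that all spheres of dimension less than $m$ in $Y_t$ are nullhomotopic in $Y_s$. \qed
\end{observation}

For $B\le G$ and $\tau\in G$, we write $G=B*_\tau$ if $G=\gen{B,\tau}$, $\tau^{-1}B\tau\le B$, and no non-zero power of $\tau$ lies in $B$. In this case $G$ is the ascending HNN-extension with base $B$ and stable letter $\tau$. Indeed, every element of the abstract extension has the form $\tau^pb\tau^{-q}$ with $b\in B$, and this is trivial in $G$ only when $p=q$ and $b=1$.

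Our first tool is due to Meinert \cite{meinert96,meinert97}.

\begin{cit}\cite[Theorems~2.1 and~2.3]{bieri10}\label{cit:hnn}
Let $G=B*_\tau$ with $B$, and hence $G$, of type $\F_\infty$. A character $\chi$ of $G$ has $[\chi]\in\Sigma^\infty(G)$ in each of the following cases:
\begin{enumerate}
\item $\chi(B)=0$ and $\chi(\tau)>0$;
\item $\chi(B)\ne0$ and $[\chi|_B]\in\Sigma^\infty(B)$.
\end{enumerate}
\end{cit}

The second is an easy case of the standard fact about centers \cite[Lemma~2.1]{meier01}.

\begin{lemma}\label{lem:center}
Let $B=\gen{z}\times H$ with $H$ of type $\F_\infty$. If $\chi$ is a character of $B$ with $\chi(z)\ne0$, then $[\chi]\in\Sigma^\infty(B)$.
\end{lemma}

\begin{proof}
Fix $m$, and choose $Y$ and $h$ as above for $H$ and $\chi|_H$. Then $B$ acts freely and cocompactly on $\R\times Y$, with $z$ translating $\R$ by $1$, and $\hat h(v,y)\defeq\chi(z)v+h(y)$ is a height function for $\chi$. The homeomorphism $(v,y)\mapsto(\hat h(v,y),y)$ takes $\hat h^{-1}([t,\infty))$ to $[t,\infty)\times Y$, which is $(m-1)$-connected.
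\end{proof}


\section{The groups and characters}\label{sec:groups}

The group $F_n$ is of type $\F_\infty$, and it can be identified with the group of increasing piecewise linear homeomorphisms of $[0,1]$ having finitely many breakpoints, all in $\Z[1/n]$, and slopes in $\{n^k\mid k\in\Z\}$ \cite[Section~4]{brown87}. Our homeomorphisms act on the left.

The generators are as follows. Cut $[0,1]$ into $n$ equal pieces, cut the last piece into $n$ equal pieces, and so on. Let $0=p_0<p_1<\cdots$ be the resulting points and put $I_j\defeq[p_j,p_{j+1}]$. The affine map $\theta(y)\defeq1-(1-y)/n$ takes each $I_j$ to $I_{j+n-1}$. Now $x_i^{-1}$ is the identity on $[0,p_i]$, takes the $n$ equal pieces of $I_i$ affinely onto $I_i,\dots,I_{i+n-1}$, and agrees with $\theta$ on $[p_{i+1},1]$. In particular $F_n(k)=\gen{x_k,x_{k+1},\dots}$ is supported in $[p_k,1]$.

By the presentation, $x_i\mapsto x_{i+1}$ defines an endomorphism $\sigma$ of $F_n$. It is injective, since $\sigma^{n-1}$ just rescales each element by $\theta$ into $[1-1/n,1]$. Hence every $F_n(k)=\sigma^k(F_n)$ is isomorphic to $F_n$, and so of type $\F_\infty$.

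Define $\chi_0(g)\defeq\log_ng'(0)$ and $\chi_1(g)\defeq\log_ng'(1)$. On the generators we have
\[
\chi_0(x_0)=-1,\qquad\chi_0(x_i)=0\ \ (i\ge1),\qquad\chi_1(x_i)=1\ \ (i\ge0)\text{.}
\]
The \emph{reflection} $g\mapsto\bar g$, given by $\bar g(y)\defeq1-g(1-y)$, is an automorphism of $F_n$ that interchanges $\chi_0$ and $\chi_1$. Like any automorphism, it preserves each $\Sigma^m(F_n)$.

\begin{observation}\label{obs:plane}
If a character $\chi$ has $\chi(x_1)=\cdots=\chi(x_{n-1})$, then it is a linear combination of $\chi_0$ and $\chi_1$.
\end{observation}

\begin{proof}
Call the common value $b$. For $j\ge1$ the generators $x_j$ and $x_{j+n-1}$ are conjugate, so $\chi(x_j)=b$ for all $j\ge1$. Hence $\chi=(b-\chi(x_0))\chi_0+b\chi_1$.
\end{proof}

\begin{lemma}[Choice of base]\label{lem:base}
If $F_n(n)\le B\le F_n(1)$ then $F_n=B*_{x_0}$.
\end{lemma}

\begin{proof}
The relations give $x_0^{-1}F_n(1)x_0=F_n(n)$. Thus $x_0^{-1}Bx_0\le F_n(n)\le B$. Also $\gen{B,x_0}$ contains $F_n(1)$ and $x_0$, so it is all of $F_n$. Finally, $\chi_0$ vanishes on $B$ but on no non-zero power of $x_0$.
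\end{proof}


\section{Proof of Theorem~A}\label{sec:proof}

We begin with the main case.

\begin{proposition}\label{prop:off_plane}
If $\chi$ is not a linear combination of $\chi_0$ and $\chi_1$, then $[\chi]\in\Sigma^\infty(F_n)$.
\end{proposition}

\begin{proof}
By Observation~\ref{obs:plane} there is $1\le i\le n-2$ such that $z\defeq x_ix_{i+1}^{-1}$ has $\chi(z)\ne0$. Both $x_i^{-1}$ and $x_{i+1}^{-1}$ agree with $\theta$ on $[p_n,1]$, so $z$ is supported in $[0,p_n]$. Since $F_n(n)$ is supported in $[p_n,1]$, the two generate a direct product
\[
B\defeq\gen{z}\times F_n(n)\le F_n(1)\text{,}
\]
which is of type $\F_\infty$. Now $[\chi|_B]\in\Sigma^\infty(B)$ by Lemma~\ref{lem:center} and $F_n=B*_{x_0}$ by Lemma~\ref{lem:base}, so Citation~\ref{cit:hnn}(2) applies.
\end{proof}

The next lemma is the argument of \cite{bieri10}, used for general $n$ in \cite{kochloukova12,zaremsky17}.

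\begin{lemma}\label{lem:long_arc}
If $\chi=a\chi_0+b\chi_1$ with $a<0$ or $b<0$, then $[\chi]\in\Sigma^\infty(F_n)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:base} gives $F_n=F_n(1)*_{x_0}$. Hence $[-\chi_0]\in\Sigma^\infty(F_n)$ by Citation~\ref{cit:hnn}(1), and reflecting, $[-\chi_1]\in\Sigma^\infty(F_n)$. For general $\chi$, reflect if necessary so that $b<0$. The isomorphism $\sigma\colon F_n\to F_n(1)$ satisfies $\chi\circ\sigma=b\chi_1$, so $[\chi|_{F_n(1)}]\in\Sigma^\infty(F_n(1))$. Now use Citation~\ref{cit:hnn}(2).
\end{proof}

The remaining statement is due to Kochloukova \cite{kochloukova12}, and a reader content to quote it, as \cite{zaremsky17} does, has now seen the whole proof. Our argument for it is in the spirit of the covering argument given for $n=2$ in \cite{witzel15}, but takes place in a Cayley complex.

\begin{proposition}\label{prop:short_arc}
If $0\ne\chi=a\chi_0+b\chi_1$ with $a,b\ge0$, then $[\chi]\notin\Sigma^2(F_n)$.
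\end{proposition}

\begin{proof}
Choose $u\in F_n$ supported in $[0,1/2]$ with $\chi_0(u)>0$. Choose $0<c<1/2$ such that $u^{-1}$ is linear on $[0,c]$, and then $w\in F_n$ supported in $[0,c]$ with $\chi_0(w)>0$. (Rescaled copies of $x_0^{-1}$ will do for $u$ and $w$.) Define $\alpha(g)\defeq0$ if $g^{-1}$ is linear on $[0,c]$ and $\alpha(g)\defeq1$ otherwise, and put $\beta(g)\defeq\alpha(\bar g)$. The map $u^{-1}$ takes $[0,c]$ linearly into itself, and $w^{-1}$ takes it non-linearly onto itself, so
\begin{equation}\label{eq:alpha}
\alpha(u^k)=0\quad\text{and}\quad\alpha(wu^k)=1\qquad\text{for all }k\ge0\text{.}
\end{equation}

Let $Y$ be the Cayley $2$-complex of a finite presentation whose generators include $u,w,\bar u,\bar w$, with edges given by right multiplication. Let $Y_t$ be the union of the closed cells whose vertices all have $\chi\ge t$. As $f$ and $g$ range over pairs of vertices of a common cell, $f^{-1}g$ takes only finitely many values. Choose $C$ such that all of these are affine on $[0,n^{-C}]$ and on $[1-n^{-C},1]$.

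If $\chi_0(g)\ge C$ and $\alpha(g)=0$, then $g^{-1}$ takes $[0,c]$ linearly into $[0,n^{-C}]$. Hence $f^{-1}=(f^{-1}g)g^{-1}$ is linear on $[0,c]$ for every $f$ sharing a cell with $g$. So if $\chi_0\ge C$ on the vertices of a cell, then $\alpha$ is constant on them, and likewise for $\chi_1$ and $\beta$. Now $\chi_0$ and $\chi_1$ vary by a bounded amount on each cell, and $a,b\ge0$. We can therefore fix $s$ so large that on the vertices of each cell of $Y_s$, either $\alpha$ or $\beta$ is constant, and if $b=0$ then $\alpha$ is.

Suppose $b=0$. By \eqref{eq:alpha}, for all large $N$ the vertices $u^N$ and $wu^N$ lie in different components of $Y_s$. Their heights tend to infinity, so Observation~\ref{obs:high} gives the result. The case $a=0$ follows by reflection.

Now suppose $a,b>0$. The map $(\alpha,\beta)$ sends the vertices of each cell of $Y_s$ into one side of the unit square. Extending it affinely over the edges and then over the $2$-cells, we get a continuous map $\Phi\colon Y_s\to\partial[0,1]^2$. Let $g_0,\dots,g_\ell$ be the edge path
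\[
u^N,\ \dots,\ u,\ 1,\ w,\ wu,\ \dots,\ wu^N\text{.}
\]
The $g_i$ are supported in $[0,1/2]$ and the $\bar g_j$ in $[1/2,1]$. Hence $(i,j)\mapsto g_i\bar g_j$ maps a square grid to the $1$-skeleton of $Y$, and
\[
\chi(g_i\bar g_j)=a\chi_0(g_i)+b\chi_0(g_j),\qquad(\alpha,\beta)(g_i\bar g_j)=(\alpha(g_i),\alpha(g_j))\text{.}
\]
Let $\gamma_N$ be the image of the boundary of the grid. By the first formula, its vertices have height at least $N\chi_0(u)\min(a,b)$, which tends to infinity with $N$. By the second formula and \eqref{eq:alpha}, for large $N$ the loop $\Phi\circ\gamma_N$ goes exactly once around $\partial[0,1]^2$, so $\gamma_N$ is not nullhomotopic in $Y_s$. Observation~\ref{obs:high} again gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $\chi=a\chi_0+b\chi_1$ with $a,b\ge0$, then $[\chi]$ is outside $\Sigma^2(F_n)\supseteq\Sigma^m(F_n)$ by Proposition~\ref{prop:short_arc}. Otherwise $[\chi]$ lies in $\Sigma^\infty(F_n)\subseteq\Sigma^m(F_n)$, by Proposition~\ref{prop:off_plane} or Lemma~\ref{lem:long_arc}.
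\end{proof}


\section{Stein groups}\label{sec:stein}

Let $S$ be a non-empty finite set of integers greater than $1$. Let $P\le\Q^\times$ be the group it generates, and $A$ the subring of $\Q$ generated by $P$. For $r\in\N$, the \emph{Stein group} $G=F_S^r$ consists of the increasing piecewise linear homeomorphisms of $[0,r]$ with slopes in $P$ and finitely many breakpoints, all in $A$. All these groups are of type $\F_\infty$ \cite{stein92}. Put $\lambda(g)\defeq\log g'(0)$ and $\rho(g)\defeq\log g'(r)$. Reflecting $[0,r]$ interchanges these characters. For $c<d$ in $A\cap[0,r]$, let $G[c,d]$ be the subgroup supported in $[c,d]$. After an affine change of coordinates it is a Stein group $F_S^{r'}$.

Given $c\in A\cap(0,r)$ and $p\in P$ with $p<1$, pick a small positive $\delta\in A$. Let $\tau_{p,c}\in G$ have successive slopes $p,1,p^{-1},1$, with breakpoints $\delta<c<c+p\delta$. It is the identity near $r$ and moves every point of $(0,c]$ to the left, so $\tau_{p,c}^k(c)\to0$ as $k\to\infty$. These elements and their reflections show that $g\mapsto(g'(0),g'(r))$ maps $G$ onto $P\times P$.

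\begin{lemma}\label{lem:stein}
Let $0<e\le c<r$ lie in $A$, and let $G[c,r]\le B\le G[e,r]$ with $B$ of type $\F_\infty$. A character $\chi$ of $G$ has $[\chi]\in\Sigma^\infty(G)$ in each of the following cases:
\begin{enumerate}
\item $\chi(B)=0$ and $\chi(\tau_{p,c})>0$ for some $p<1$;
\item $\chi(B)\ne0$ and $[\chi|_B]\in\Sigma^\infty(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a positive power of $\tau_{p,c}$ with $\tau(c)\le e$, where in case~(2) any $p<1$ will do. Then $\tau^{-1}B\tau\le G[c,r]\le B$ and $\lambda(B)=0\ne\lambda(\tau)$. Hence $K\defeq\gen{B,\tau}=B*_\tau$, and $[\chi|_K]\in\Sigma^\infty(K)$ by Citation~\ref{cit:hnn}.

The group $K$ contains $\bigcup_kG[\tau^k(c),r]=\ker\lambda$, so it is normal and $G/K$ is finitely generated abelian. We can thus pass from $K$ to $G$ by finitely many extensions, each with finite or infinite cyclic quotient. Both kinds preserve type $\F_\infty$, and both preserve membership of the character in $\Sigma^\infty$. For a finite quotient this is because one pair $(Y,h)$ serves for both groups in Definition~\ref{def:bnsr}. For an infinite cyclic quotient it is Citation~\ref{cit:hnn}(2).
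\end{proof}

\begin{proof}[Proof of Theorem~B]
If $\chi=a\lambda+b\rho$ with $a,b\ge0$, then the proof of Proposition~\ref{prop:short_arc} applies on the interval $[0,r]$, with $u$ and $w$ inverses of elements $\tau_{p,c}$ of small support. It gives $[\chi]\notin\Sigma^2(G)$. We show that every other $\chi$ has $[\chi]\in\Sigma^\infty(G)$.

First suppose $\chi(z)\ne0$ for some $z\in\ker\lambda\cap\ker\rho$. Then $z\in G[e,c]$ for some $0<e<c<r$ in $A$, and Lemmas~\ref{lem:center} and~\ref{lem:stein}(2) apply with $B=\gen{z}\times G[c,r]$.

Otherwise $\chi(g)=\mu_0(g'(0))+\mu_1(g'(r))$ for homomorphisms $\mu_0,\mu_1\colon P\to\R$. After reflecting, we may assume that $\mu_1$ is not a non-negative multiple of $\log$. Then the open cone in $P\otimes\R$ on which $\log<0$ and $\mu_1>0$ is non-empty, so it contains some $p\in P$. Take any $c\in A\cap(0,r)$ and put $B\defeq G[c,r]$. Reflecting and rescaling $[c,r]$ identifies $B$ with a Stein group $G'=F_S^{r'}$, and identifies $\chi|_B$ with the character $g\mapsto\mu_1(g'(0))$. This character vanishes on every $G'[c',r']$ with $c'>0$ and is positive on $\tau_{p,c'}$, so its class lies in $\Sigma^\infty(G')$ by Lemma~\ref{lem:stein}(1). Hence $[\chi]\in\Sigma^\infty(G)$ by Lemma~\ref{lem:stein}(2).
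\end{proof}


\begin{thebibliography}{MMV01}

\bibitem[BGK10]{bieri10}
R.~Bieri, R.~Geoghegan and D.~H.~Kochloukova, \emph{The Sigma invariants of Thompson's group $F$}, Groups Geom. Dyn. \textbf{4} (2010), 263--273.

\bibitem[BNS87]{bieri87}
R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem[BR88]{bieri88}
R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[Bro87]{brown87}
K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[Bux04]{bux04}
K.-U.~Bux, \emph{Finiteness properties of soluble arithmetic groups over global function fields}, Geom. Topol. \textbf{8} (2004), 611--644.

\bibitem[Koc12]{kochloukova12}
D.~H.~Kochloukova, \emph{On the $\Sigma^2$-invariants of the generalised R.~Thompson groups of type $F$}, J. Algebra \textbf{371} (2012), 430--456.

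\bibitem[MMV01]{meier01}
J.~Meier, H.~Meinert and L.~VanWyk, \emph{On the $\Sigma$-invariants of Artin groups}, Topology Appl. \textbf{110} (2001), 71--81.

\bibitem[Mei96]{meinert96}
H.~Meinert, \emph{The homological invariants for metabelian groups of finite Pr\"ufer rank: a proof of the $\Sigma^m$-conjecture}, Proc. London Math. Soc. (3) \textbf{72} (1996), 385--424.

\bibitem[Mei97]{meinert97}
H.~Meinert, \emph{Actions on $2$-complexes and the homotopical invariant $\Sigma^2$ of a group}, J. Pure Appl. Algebra \textbf{119} (1997), 297--317.

\bibitem[SZ20]{spahn21}
R.~Spahn and M.~C.~B.~Zaremsky, \emph{The BNSR-invariants of the Stein group $F_{2,3}$}, arXiv:2012.05000.

\bibitem[Ste92]{stein92}
M.~Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. \textbf{332} (1992), 477--514.

\bibitem[WZ15]{witzel15}
S.~Witzel and M.~C.~B.~Zaremsky, \emph{The $\Sigma$-invariants of Thompson's group $F$ via Morse theory}, arXiv:1501.06682.

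\bibitem[Zar17]{zaremsky17}
M.~C.~B.~Zaremsky, \emph{On the $\Sigma$-invariants of generalized Thompson groups and Houghton groups}, Int. Math. Res. Not. IMRN (2017); arXiv:1502.02620.

\bibitem[Zar18]{zaremsky18}
M.~C.~B.~Zaremsky, \emph{Geometric structures related to the braided Thompson groups}, arXiv:1803.02717.

\end{thebibliography}

\end{document}
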